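\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CB{{\mathcal B}}
\newcommand\CD{{\mathcal D}}
\newcommand\CL{{\mathcal L}}
\newcommand\CN{{\mathcal N}}
\newcommand\CO{{\mathcal O}}
\newcommand\CS{{\mathcal S}}
\newcommand\fh{{\mathfrak h}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\im{\operatorname{im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\IC{\operatorname{IC}}
\newcommand\gch{\operatorname{gch}}
\newcommand\res{\operatorname{res}}
\newcommand\pt{\mathrm{pt}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\triv{\mathsf{triv}}
\newcommand\refl{\mathsf{refl}}
\newcommand\sol{\mathsf{sol}}
\newcommand\Pin{\mathsf{Pin}}

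\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\begin{document}

\title[The Dirac complex of a Springer fiber]{Green polynomials, spin representations, and the Dirac complex of a Springer fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ciubotaru and He constructed the genuine characters of the pin cover $\wti W$ of a Weyl group from Green polynomials at $q=-1$, and partitioned the irreducible ones according to the nilpotent orbits with solvable connected centralizer. We give a short proof of their theorem. Their characters are Euler characteristics of a complex, the homology of a Springer fiber tensored with the spin module. A second tensor product with the spin module turns this complex into a perturbed Koszul complex, and it follows that its cohomology lies in degree zero. The proof uses no representation theory of Hecke algebras, no diagram automorphisms, and no case analysis beyond the standard facts of Springer theory.
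\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The irreducible representations of the pin cover $\wti W$ of a Weyl group were first classified one type at a time. Ciubotaru \cite{C} found from these lists that they are governed by nilpotent orbits, and Barbasch, Ciubotaru and Trapa \cite{BCT} placed them in a Dirac theory for graded affine Hecke algebras. Ciubotaru and He \cite{CH} then gave a uniform construction in terms of Green polynomials. The purpose of this paper is to prove their main theorem by a simpler method.

\subsection{}\label{sec:notation} Let $G$ be a connected complex semisimple group with nilpotent cone $\CN$, Weyl group $W$, and real reflection representation $V$. Fix a $W$-invariant inner product on $V$. Let $C(V)$ be the complex Clifford algebra, with $\xi^2=-(\xi,\xi)$, and let $\wti W\subset\Pin(V)$ be the preimage of $W$. A representation of $\wti W$ is genuine if $-1\in\wti W$ acts by $-1$. Let $\CS$ be the sum of the simple $C(V)$-modules. Their number $a_V$ is $1$ for $\dim V$ even and $2$ for $\dim V$ odd.

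For $e\in\CN$, write $\CO_e$ for the orbit, $\CB_e$ for the Springer fiber, $d_e=\dim\CB_e$, and $A(e)=Z_G(e)/Z_G(e)^0$. We fix one element $e$ in each orbit, and write $e'\le e$ if $\CO_{e'}\subset\overline{\CO_e}$. Let $\widehat{A(e)}_0$ be the set of irreducible $A(e)$-representations occurring in $H^{2d_e}(\CB_e)$. For $\phi\in\widehat{A(e)}_0$, we call $(e,\phi)$ a Springer pair and put
\begin{equation}
X_q(e,\phi)=\sum_{i\ge0}q^i\Hom_{A(e)}[\phi,H^{2d_e-2i}(\CB_e)],\qquad
\wti\Sigma(e,\phi)=X_{-1}(e,\phi)\otimes\CS.
\end{equation}
The constant term of $X_q(e,\phi)$ is the Springer representation $\sigma(e,\phi)$. A priori, $\wti\Sigma(e,\phi)$ is only a virtual character of $\wti W$. We extend it linearly in $\phi$. (In \cite{CH}, $X_q(e,\phi)$ is twisted by $\sgn$. This does not change $\wti\Sigma(e,\phi)$, since $\CS\otimes\sgn\cong\CS$.)

Let $\CN^\sol$ be the set of $e\in\CN$ for which $Z_G(e)^0$ is solvable. For such $e$, let $V_Z$ be the complexified character lattice of $Z_G(e)^0$, a representation of $A(e)$, and set
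\begin{equation}
\langle\chi,\chi'\rangle^{-1}_{A(e)}=\langle\chi\otimes\wedge V_Z,\chi'\rangle_{A(e)}.
\end{equation}
Here and below, $\langle~,~\rangle_\Gamma$ is the character pairing of a finite group $\Gamma$.

\begin{theorem}[{\cite[Theorem 1.3]{CH}}]\label{t:main}\
\begin{enumerate}
\item For a Springer pair $(e,\phi)$, we have $\wti\Sigma(e,\phi)\ne0$ exactly when $e\in\CN^\sol$, and then $\wti\Sigma(e,\phi)$ is the character of a genuine representation of $\wti W$.
\item Each irreducible genuine representation $\wti\sigma$ of $\wti W$ is a constituent of some $\wti\Sigma(e,\phi)$ with $e\in\CN^\sol$, and $\wti\sigma$ determines the orbit $\CO_e$.
\item For $e\in\CN^\sol$ and $\chi,\chi'$ in the span of $\widehat{A(e)}_0$,
$$\langle\wti\Sigma(e,\chi),\wti\Sigma(e,\chi')\rangle_{\wti W}=a_V\langle\chi,\chi'\rangle^{-1}_{A(e)}.$$
\end{enumerate}
\end{theorem}

By (3), $\wti\Sigma(e,\chi)$ depends only on the class $[\chi]$ of $\chi$ modulo the radical of $\langle~,~\rangle^{-1}_{A(e)}$. The theorem is stated in \cite{CH} in terms of these classes.

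\subsection{} Our proof produces the representations as well as their characters. The $\phi$-part $K(e,\phi)$ of the homology of $\CB_e$ is a graded module for $A_W=\bC[W]\ltimes S(V_\bC)$ with graded character $X_q(e,\phi)$. The invariant quadratic form acts on it by zero. Hence the Dirac operator $D$ on $K(e,\phi)\otimes\CS$ has square zero, and we obtain a complex
\begin{equation}\label{e:complex}
0\to K(e,\phi)^0\otimes\CS\xrightarrow{D}K(e,\phi)^1\otimes\CS\xrightarrow{D}\cdots\xrightarrow{D}K(e,\phi)^{d_e}\otimes\CS\to0
\end{equation}
of $\wti W$-representations with Euler characteristic $\wti\Sigma(e,\phi)$.

\begin{theorem}\label{t:complex}\
\begin{enumerate}
\item The complex \eqref{e:complex} is exact in positive degrees.
\item Let $\wti\sigma$ be irreducible and genuine. Among the $e$ such that $\wti\sigma$ occurs in $\sigma(e,\phi)\otimes\CS$ for some $\phi$, there is a greatest one, $e(\wti\sigma)$. For every Springer pair $(e,\phi)$,
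$$\langle\wti\Sigma(e,\phi),\wti\sigma\rangle_{\wti W}=\begin{cases}\langle\sigma(e,\phi)\otimes\CS,\wti\sigma\rangle_{\wti W},&e=e(\wti\sigma),\\0,&\text{otherwise}.\end{cases}$$
\end{enumerate}
\end{theorem}

The proof plays two triangularity properties against each other. The $W$-types of $K(e,\phi)$ belong to orbits $\ge e$, while those of its Koszul homology belong to orbits $\le e$. The first property bounds the cohomology of \eqref{e:complex} from one side. The second bounds it from the other, because $\CS\otimes\CS^*$ is a sum of copies of $\wedge V$.

\subsection{} We compare this with earlier work. In \cite{CH}, the pairing formula is derived from the Lusztig--Shoji algorithm and a case by case construction (Proposition 2.6 there). For positivity and uniqueness of the orbit, $X_{-1}(e,\phi)$ is identified with a trace on a tempered module, twisted by the diagram automorphism $-w_0$. This requires a case by case study of that automorphism on nilpotent orbits (section 3), Ennola-type identities for Green functions (section 4), Lusztig's classification of tempered modules, an extended Dirac index, and the analogue of Vogan's conjecture from \cite{BCT} (section 6). Chan \cite{Ch} later interpreted the twisted pairing through $\Ext$ groups of the Hecke algebra, building on \cite{CH}.

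None of these tools is used here. Apart from the formalism of equivariant sheaves \cite{BL}, we quote only the four facts in Theorem \ref{t:Springer}, none of which involves $\wti W$. The proof in \cite{DLP} of one of them, the vanishing of odd cohomology, does use the classification; \cite{CH} relies on this fact as well. Theorem \ref{t:complex}(2) is also a consequence of \cite[section 7]{CH}. We do not reprove the results of \cite{CH} on the diagram automorphism, on the Casimir element of $\wti W$, or on the explicit decomposition of $\wti\Sigma(e,\phi)$ in each type. They are not part of Theorem \ref{t:main}.

Several of our ingredients are known. The filtration of projective modules and the triangularity of Koszul homology (Propositions \ref{p:filtration} and \ref{p:tor}) are forms of theorems of Kato \cite[Theorem C]{K1}, \cite[Theorem C]{K2}. We include short proofs, which use parity in place of weights; compare \cite{Mc}. Lemma \ref{l:block} follows \cite[section 5]{Ac} and \cite[section 3]{RR}, and Proposition \ref{p:pairing} is a version of \cite[Theorem 1.1]{CH}. The operator $D$ is essentially that of \cite{BCT} at parameter zero. Dirac cohomology is compared with Koszul-type homology in other settings in \cite{HPR,HW}, and the link between Clifford modules and modules over a quadric goes back to \cite{BEH}. What appears to be new is the use of the complex \eqref{e:complex}, its exactness, and the deduction of Theorem \ref{t:main} from Proposition \ref{p:Dirac-Koszul}.

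\subsection{} Section \ref{sec:Dirac} is linear algebra and contains the comparison with Koszul homology. In section \ref{sec:Springer}, one filtration gives both the triangularity of Koszul homology and the pairing formula. The two theorems are proved in section \ref{sec:spin}.

\section{The Dirac complex and Koszul homology}\label{sec:Dirac}

\subsection{} We first modify Clifford multiplication so that it becomes equivariant. The group $W$ acts on $\End(\CS)=\CS\otimes\CS^*$ by conjugation. For $\xi\in V$, let $\varepsilon_\xi$ and $\iota_\xi$ denote exterior multiplication and contraction on $\wedge V=\wedge V_\bC$.

\begin{lemma}\label{l:Clifford}
We have $\CS\otimes\sgn\cong\CS$. Moreover, there is a $W$-equivariant linear map $c:V\to\End(\CS)$ with $c(\xi)^2=(\xi,\xi)$, and a $W$-isomorphism
$$\End(\CS)\cong(\wedge V)^{\oplus a_V}$$
under which left multiplication by $c(\xi)$ becomes $\varepsilon_\xi+\iota_\xi$ on each summand.
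\end{lemma}

\begin{proof}
Let $U=V$ if $\dim V$ is even. Otherwise let $U=V\oplus\bR u_0$, where $u_0$ is a unit vector orthogonal to $V$ and fixed by $W$. The product of an orthonormal basis of $U$ can be rescaled to an element $\gamma\in C(U)$ that anticommutes with $U$ and has $\gamma^2=1$.

The simple $C(U)$-module restricts to $\CS$. Indeed, for $\dim V$ odd, the restriction is a sum of two simple $C(V)$-modules, and $\gamma$ identifies it with its twist by $\xi\mapsto-\xi$, which exchanges the two isomorphism classes. Thus $C(U)=\End(\CS)$.

The group $\wti W$ is generated by the unit vectors $\alpha$ along the roots. For these, $\alpha\gamma\alpha^{-1}=-\gamma$ and $\alpha u\alpha^{-1}=-s_\alpha(u)$ for $u\in U$. Hence $\gamma$ is an isomorphism $\CS\otimes\sgn\cong\CS$, and $c(u)=\gamma u$ is $W$-equivariant with $c(u)^2=(u,u)$.

It follows that $c$ extends to a homomorphism to $\End(\CS)$ from the Clifford algebra of $U$ with the opposite sign. This algebra is simple and has the same dimension as $\End(\CS)$, so the homomorphism is bijective. Therefore
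$$u_1\wedge\dots\wedge u_k\mapsto c(u_1)\cdots c(u_k)\qquad(u_1,\dots,u_k\text{ orthogonal})$$
is a $W$-isomorphism $\wedge U\to\End(\CS)$ carrying $\varepsilon_u+\iota_u$ to left multiplication by $c(u)$. When $U\ne V$, write $\wedge U=\wedge V\oplus(\wedge V)\wedge u_0$.
\end{proof}

\subsection{} Grade $A_W$ by $\deg W=0$ and $\deg V=1$. Let $\{\xi_i\}$ be an orthonormal basis of $V$, and let $Q=\sum_i\xi_i^2\in S(V_\bC)^W$.

The Koszul homology of an $A_W$-module $M$ is the $W$-representation
\begin{equation}
\Tor(M)=\bigoplus_k\Tor_k^{S(V_\bC)}(M,\bC)=H(M\otimes\wedge V,\partial),\qquad\partial=\sum_i\xi_i\otimes\iota_{\xi_i}.
\end{equation}
A short exact sequence of modules gives a $W$-equivariant long exact sequence in Koszul homology. For a $W$-representation $\sigma$, we have $\Tor(S(V_\bC)\otimes\sigma)=\sigma$.

Now suppose that $M$ is graded and $QM=0$. The operator
\begin{equation}
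D=\sum_i\xi_i\otimes c(\xi_i):M\otimes\CS\to M\otimes\CS
\end{equation}
has degree one and commutes with $\wti W$, and $D^2=Q\otimes1=0$. Its cohomology $H_D(M)=\ker D/\im D$ is a graded genuine representation of $\wti W$.

\begin{proposition}\label{p:Dirac-Koszul}
Suppose $QM=0$, and let $\sigma$ be an irreducible $W$-representation that does not occur in $\Tor(M)$. Then $H_D(M)$ and $\sigma\otimes\CS$ have no common irreducible constituent.
\end{proposition}

\begin{proof}
The space $\Hom_{\wti W}[\sigma\otimes\CS,H_D(M)]$ is the cohomology of $D$ on $\Hom_W[\sigma,M\otimes\CS\otimes\CS^*]$. By Lemma \ref{l:Clifford}, the latter is a sum of $a_V$ copies of
$$Y=\Hom_W[\sigma,M\otimes\wedge V],\qquad D=\partial+\partial',\qquad\partial'=\sum_i\xi_i\otimes\varepsilon_{\xi_i}.$$
The operator $\partial$ lowers the exterior degree by one and $\partial'$ raises it by one. By hypothesis, $\partial$ is exact on $Y$.

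Let $y\in Y$ be nonzero with $Dy=0$, and let $y_k$ be its component of lowest exterior degree $k$. The component of $Dy$ in degree $k-1$ is $\partial y_k$, so $\partial y_k=0$. Hence $y_k=\partial z$ for some $z$ of exterior degree $k+1$. Then $y-Dz$ is killed by $D$ and lies in exterior degrees greater than $k$. After at most $\dim V+1$ such steps we reach $0$, so $y\in\im D$.
\end{proof}

\section{The homology of Springer fibers}\label{sec:Springer}

\subsection{} We work in the equivariant derived category $D^b_G(\CN)$ with complex coefficients \cite{BL}, and write $\Ext_G^*$ for its graded Hom. Let $i_e:\{e\}\to\CN$ and $j_e:\CO_e\to\CN$ be the inclusions. An irreducible representation $\psi$ of $A(e)$ gives an equivariant local system $\CL_\psi$ on $\CO_e$, a simple perverse sheaf $\IC(e,\psi)$, and an object
$$J(e,\psi)=j_{e!}\CL_\psi[\dim\CO_e].$$
Every simple equivariant perverse sheaf on $\CN$ is one of the $\IC(e,\psi)$.

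Let $\mu:\wti\CN\to\CN$ be the Springer resolution, let $N$ be the number of positive roots, and let $\Psi=\mu_*\bC[2N]$ be the Springer sheaf. Recall that $\dim\CO_e=2N-2d_e$. By base change,
\begin{equation}\label{e:stalks}
H^k(i_e^*\Psi)=H^{2N+k}(\CB_e),\qquad H^k(i_e^!\Psi)=H_{2N-k}(\CB_e).
\end{equation}
For a maximal torus $T$, parabolic induction $D^b_T(\pt)\to D^b_G(\CN)$ sends $\bC$ to $\Psi$. Let $\res$ be its right adjoint, parabolic restriction.

\begin{theorem}\label{t:Springer}\
\begin{enumerate}
\item \textup{(\cite{Sp,BM})} The complex $\Psi$ is a Verdier self-dual perverse sheaf. It has an action of $W$, defined over $\bQ$, that induces the Springer action and its dual on the groups \eqref{e:stalks}. The map $(e,\phi)\mapsto\sigma(e,\phi)$ is a bijection from Springer pairs to irreducible $W$-representations, and $\Psi=\bigoplus_{(e,\phi)}\sigma(e,\phi)\otimes\IC(e,\phi)$.
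\item \textup{(\cite{DLP})} The cohomology of $\CB_e$ vanishes in odd degrees.
\item \textup{(\cite{L1,L2}, with the parameter set to zero; see also \cite[section 6]{Ri})} The actions of $W$ and of $H^*_G(\wti\CN)=S(V_\bC)$ on $\Psi$ give an algebra isomorphism $A_W\cong\Ext^*_G(\Psi,\Psi)$. It doubles degrees and identifies $S(V_\bC)^W$ with $H^*_G(\pt)$.
\item \textup{(\cite[Proposition 4.7]{AHR})} The functor $\res$ takes perverse sheaves to perverse sheaves.
\end{enumerate}
\end{theorem}

From now on, cohomological degree $2i$ counts as degree $i$, and $\gch$ denotes the graded character in the variable $q$. By (1) and \eqref{e:stalks},
\begin{equation}\label{e:IC-stalk}
H^{2d_e-2i}(\CB_e)=\bigoplus_{(e',\phi')}\sigma(e',\phi')\otimes H^{-\dim\CO_e-2i}(i_e^*\IC(e',\phi')).
\end{equation}
The support conditions on intersection cohomology therefore give the first triangularity property:
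\begin{equation}\label{e:triangular}
X_q(e,\phi)=\sigma(e,\phi)+\big(\text{a sum of terms }q^i\sigma(e',\phi')\text{ with }i>0,\ e'>e\big).
\end{equation}

\subsection{} By Theorem \ref{t:Springer}(3), the spaces
$$K_e=H^{*+\dim\CO_e}(i_e^!\Psi),\qquad E_e=H^{*+\dim\CO_e}_{Z_G(e)^0}(i_e^!\Psi)$$
are graded $A_W$-modules, with commuting actions of $A(e)$. The degree $i$ part of $K_e$ is $H_{2d_e-2i}(\CB_e)$. Being defined over $\bQ$, it is isomorphic to $H^{2d_e-2i}(\CB_e)$ as a representation of $W\times A(e)$. Hence
$$K(e,\phi)=\Hom_{A(e)}[\phi,K_e]\quad\text{has}\quad\gch K(e,\phi)=X_q(e,\phi).$$

Let $R_e=H^*_{Z_G(e)^0}(\pt)$, with augmentation ideal $R_e^+$. This is a polynomial ring, and it acts on $E_e$ by $A_W$-endomorphisms. The spectral sequence $R_e\otimes K_e\Rightarrow E_e$ degenerates, as all its terms have even degree. Thus $E_e$ lies in even degrees, and
\begin{equation}\label{e:free}
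E_e\text{ is free over }R_e,\qquad E_e/R_e^+E_e=K_e.
\end{equation}
In particular, $E_e\cong R_e\otimes K_e$ as graded representations of $W\times A(e)$. The element $Q\in H^*_G(\pt)$ acts on $E_e$ through $R_e^+$, so $QK_e=0$. This defines the complex \eqref{e:complex}.

For an irreducible $A(e)$-representation $\psi$, set $\Delta(e,\psi)=\Ext^*_G(J(e,\psi),\Psi)$. Adjunction and the equivalence $D^b_G(\CO_e)\cong D^b_{Z_G(e)}(\pt)$ give an isomorphism of graded $A_W$-modules
\begin{equation}\label{e:Delta}
\Delta(e,\psi)\cong\Hom_{A(e)}[\psi,E_e].
\end{equation}

\begin{lemma}\label{l:block}
If $\psi\notin\widehat{A(e)}_0$, then $\Delta(e,\psi)=0$.
\end{lemma}

\begin{proof}
Let $F$ be a simple equivariant perverse sheaf that is not a summand of $\Psi$. By Theorem \ref{t:Springer}(4), $\res F$ is a vector space placed in degree zero. By adjunction this space is $\Hom(\Psi,F)=0$. Hence $\Ext^*_G(\Psi,F)=\Ext^*_T(\bC,\res F)=0$. The same argument for the Verdier dual of $F$ gives $\Ext^*_G(F,\Psi)=0$.

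Let $\CD_0$ be the triangulated subcategory generated by the simple summands of $\Psi$, and let $\CD_1$ be that generated by the other simple perverse sheaves. There are no nonzero morphisms between them in either direction. So the objects $F_0\oplus F_1$ with $F_i\in\CD_i$ are closed under cones, and they exhaust $D^b_G(\CN)$. The object $J(e,\psi)$ is indecomposable, since its endomorphism ring is $\End(\CL_\psi)=\bC$. It has a nonzero map to $\IC(e,\psi)\in\CD_1$. Hence it lies in $\CD_1$.
\end{proof}

\subsection{} For an irreducible $W$-representation $\sigma$, let $P_\sigma$ be the graded $A_W$-module $S(V_\bC)\otimes\sigma$.

\begin{proposition}\label{p:filtration}
The module $P_\sigma$ has a finite filtration whose subquotients are shifts of the modules $\Delta(e,\phi)$, for Springer pairs $(e,\phi)$. The shift of $\Delta(e,\phi)$ by $i$ occurs as many times as $q^i\sigma$ occurs in $X_q(e,\phi)$.
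\end{proposition}

\begin{proof}
Let $F$ be the simple summand of $\Psi$ attached to $\sigma$. By Theorem \ref{t:Springer}(3), $\Ext^*_G(F,\Psi)$ is the left ideal of $A_W$ generated by a primitive idempotent of $\bC[W]$. Its degree zero part is $\Hom(F,\Psi)=\sigma$, so it is isomorphic to $P_\sigma$.

Removing open orbits one at a time expresses $F$ as an iterated extension of the objects $j_{e!}j_e^*F$. By truncation, each $j_e^*F$ is an iterated extension of its shifted cohomology sheaves, which are sums of local systems $\CL_\psi$. These sheaves vanish in odd degrees by Theorem \ref{t:Springer}(2). By \eqref{e:IC-stalk}, $F$ is therefore an iterated extension of objects $J(e,\psi)[2i]$, each taken with the multiplicity of $\sigma\otimes\psi$ in $H^{2d_e-2i}(\CB_e)$.

Apply $\Ext^*_G(-,\Psi)$. It sends $J(e,\psi)[2i]$ to $\Delta(e,\psi)$ shifted up by $i$, which lies in even cohomological degrees by \eqref{e:Delta}. So all connecting maps vanish, and the distinguished triangles become short exact sequences of $A_W$-modules. By Lemma \ref{l:block}, only Springer pairs contribute.
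\end{proof}

\subsection{} The filtration gives the second triangularity property.

\begin{proposition}\label{p:tor}
If $\sigma(e',\phi')$ occurs in $\Tor(K(e,\phi))$, then $e'\le e$.
\end{proposition}

\begin{proof}
Fix $\tau=\sigma(e',\phi')$, and call an $A_W$-module $\tau$-acyclic if $\tau$ does not occur in its Koszul homology. This property passes to shifts and direct summands. If it holds for two terms of a short exact sequence, then it holds for the third. We must show that $K(e,\phi)$ is $\tau$-acyclic when $e\not\ge e'$.

We first prove this for $\Delta(e,\phi)$, by induction on $\dim\CO_e$. Let $\sigma=\sigma(e,\phi)$. Then $\Tor(P_\sigma)=\sigma\ne\tau$, so $P_\sigma$ is $\tau$-acyclic. By Proposition \ref{p:filtration} and \eqref{e:triangular}, $P_\sigma$ is filtered by one copy of $\Delta(e,\phi)$ and by shifts of modules $\Delta(e'',\phi'')$ with $e''<e$. Each such $e''$ satisfies $e''\not\ge e'$, so these modules are $\tau$-acyclic by induction. Hence so is $\Delta(e,\phi)$.

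By \eqref{e:Delta} and Lemma \ref{l:block}, $E_e$ is a direct sum of such modules $\Delta(e,\phi)$, so it is $\tau$-acyclic. Let $r_1,\dots,r_m$ be homogeneous polynomial generators of $R_e$, and let $E^{(k)}=E_e/(r_1,\dots,r_k)E_e$. By \eqref{e:free}, $E^{(m)}=K_e$, and there are exact sequences of $A_W$-modules
$$0\to E^{(k-1)}\xrightarrow{r_k}E^{(k-1)}\to E^{(k)}\to0.$$
Thus $K_e$ is $\tau$-acyclic, and so is its summand $K(e,\phi)$.
\end{proof}

\subsection{} The same filtration computes the $q$-elliptic pairing of \cite{CH}. For a representation $U$, write $\wedge^{-q}U=\sum_k(-q)^k\wedge^kU$. Set
$$\langle X,X'\rangle^q_W=\langle X\otimes\wedge^{-q}V,X'\rangle_W,$$
where the character pairing is extended $\bZ[[q]]$-bilinearly. Let $M(d)$ be the degree $d$ part of $R_e^+/(R_e^+)^2$. It is a representation of $A(e)$ defined over $\bQ$. Put
\begin{equation}
M_e=\bigotimes_{d\ge1}\wedge^{-q^d}M(d).
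\end{equation}
Since $R_e$ is a polynomial ring, $M_e\otimes\gch R_e=\triv$.

\begin{proposition}\label{p:pairing}
For Springer pairs $(e,\phi)$ and $(e',\phi')$,
$$\langle X_q(e,\phi),X_q(e',\phi')\rangle^q_W=\begin{cases}\langle\phi\otimes M_e,\phi'\rangle_{A(e)},&e=e',\\0,&e\ne e'.\end{cases}$$
\end{proposition}

\begin{proof}
Let $\lambda,\lambda'$ range over Springer pairs and $\sigma,\tau$ over irreducible $W$-representations. We have $\gch P_\sigma\otimes\wedge^{-q}V=\sigma$. So Proposition \ref{p:filtration} gives
$$\delta_{\sigma,\tau}=\langle\gch P_\sigma,\tau\rangle_W^q=\sum_\lambda\langle X_q(\lambda),\sigma\rangle_W\,\langle\gch\Delta(\lambda),\tau\rangle^q_W.$$
Thus two square matrices over $\bZ[[q]]$ are inverse to each other. Multiplying them in the other order, we get
\begin{equation}\label{e:dual}
\langle\gch\Delta(\lambda),X_q(\lambda')\rangle^q_W=\delta_{\lambda,\lambda'}.
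\end{equation}
By \eqref{e:free}, $\gch K_e=M_e\otimes\gch E_e$ as characters of $W\times A(e)$. Take $\phi$-components, and use \eqref{e:Delta}, Lemma \ref{l:block} and the self-duality of $M_e$. This gives
$$X_q(e,\phi)=\sum_{\psi\in\widehat{A(e)}_0}\langle\phi\otimes M_e,\psi\rangle_{A(e)}\gch\Delta(e,\psi).$$
Now pair with $X_q(e',\phi')$ and apply \eqref{e:dual}.
\end{proof}

\begin{lemma}\label{l:solvable}
At $q=-1$, the character $M_e$ equals $\wedge V_Z$ if $e\in\CN^\sol$, and it equals $0$ otherwise.
\end{lemma}

\begin{proof}
Let $H$ be the quotient of $Z_G(e)^0$ by its unipotent radical, and let $\fh$ be its Lie algebra. Then $R_e=S(\fh^*)^H$, graded by polynomial degree. If $e\in\CN^\sol$, then $H$ is a torus, so $R_e=S(V_Z)$ and $M_e=\wedge^{-q}V_Z$.

Otherwise, the Killing form of $\fh$ is an $A(e)$-fixed element of $R_e$ of degree two that is nonzero on $[\fh,\fh]$. Invariant linear forms vanish on $[\fh,\fh]$, so the Killing form is not in $(R_e^+)^2$. Hence $M(2)$ contains the trivial representation, and $1-q^2$ divides $M_e$.
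\end{proof}

\section{Spin representations of Weyl groups}\label{sec:spin}

\subsection{} We now combine the two triangularity properties.

\begin{proof}[Proof of Theorem \ref{t:complex}]
Only genuine representations occur in \eqref{e:complex}. Let $\wti\sigma$ be irreducible and genuine. Then $\wti\sigma\otimes\CS^*$ is a nonzero representation of $W$, so $\wti\sigma$ occurs in $\sigma(e_0,\phi_0)\otimes\CS$ for some Springer pair $(e_0,\phi_0)$. Choose this pair with $e_0$ maximal. Let $(e,\phi)$ be any Springer pair, and consider the $\wti\sigma$-isotypic part of \eqref{e:complex}.

Suppose $e\not\ge e_0$. By Proposition \ref{p:tor}, $\sigma(e_0,\phi_0)$ does not occur in $\Tor(K(e,\phi))$. By Proposition \ref{p:Dirac-Koszul}, the $\wti\sigma$-isotypic part is exact.

Suppose $e\ge e_0$. By \eqref{e:triangular}, the $W$-types of $K(e,\phi)$ in positive degrees belong to orbits $>e_0$. By the maximality of $e_0$, the $\wti\sigma$-isotypic part is zero in positive degrees. In degree zero it is the $\wti\sigma$-isotypic part of $\sigma(e,\phi)\otimes\CS$, and this also vanishes if $e>e_0$.

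In both cases there is no cohomology in positive degrees, which proves (1). Taking Euler characteristics gives the formula in (2), with $e_0$ in place of $e(\wti\sigma)$. The formula shows that $e_0$ is the only $e$ for which $\wti\sigma$ occurs in some $\wti\Sigma(e,\phi)$. So the maximal element $e_0$ is unique, and hence it is the greatest one.
\end{proof}

\subsection{} It remains to compute norms.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:Clifford}, $\CS\otimes\CS^*=a_V\wedge V$. Hence
$$\langle\wti\Sigma(e,\phi),\wti\Sigma(e,\phi')\rangle_{\wti W}=a_V\langle X_{-1}(e,\phi)\otimes\wedge V,X_{-1}(e,\phi')\rangle_W.$$
By Proposition \ref{p:pairing} at $q=-1$ and Lemma \ref{l:solvable}, this equals $a_V\langle\phi,\phi'\rangle^{-1}_{A(e)}$ if $e\in\CN^\sol$, and it equals $0$ otherwise. This proves (3) by linearity. It also shows that $\wti\Sigma(e,\phi)=0$ for $e\notin\CN^\sol$.

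For $e\in\CN^\sol$, we have
$$\langle\phi,\phi\rangle^{-1}_{A(e)}=\frac1{|A(e)|}\sum_{a\in A(e)}|\tr\phi(a)|^2\,{\det}_{V_Z}(1+a).$$
Each $a$ acts on $V_Z$ by a real matrix of finite order, so every term is nonnegative. The term $a=1$ is positive. Thus $\wti\Sigma(e,\phi)\ne0$. By Theorem \ref{t:complex}(1), $\wti\Sigma(e,\phi)$ is the character of the genuine representation
$$\ker\big(D:\sigma(e,\phi)\otimes\CS\to K(e,\phi)^1\otimes\CS\big).$$
This proves (1).

By Theorem \ref{t:complex}(2), $\wti\sigma$ occurs in $\wti\Sigma(e,\phi)$ for some $\phi$ if and only if $e=e(\wti\sigma)$. By (1), this $e$ lies in $\CN^\sol$. This proves (2).
\end{proof}

\begin{example}
Let $G=PGL(3)$, so that every $A(e)$ is trivial. The irreducible genuine representations of $\wti W$ are $\CS$, of dimension two, and two characters $\chi^\pm$. For the regular orbit, the complex \eqref{e:complex} is $\CS$ in degree zero. For the subregular orbit, $X_q=\refl+q\,\triv$, and the complex is a surjection $\refl\otimes\CS\to\CS$ with kernel $\chi^+\oplus\chi^-$. This kernel has norm $2=\dim\wedge V_Z$. For $e=0$, which is not in $\CN^\sol$, the terms have dimensions $2,4,4,2$ and the complex is exact.
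\end{example}

\end{document}
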